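# A direct proof of the defect theorems for toral eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg, Wigman and Yesha proved that, for almost every energy, a flat toral eigenfunction has small signed area on most discs above the Planck scale. We give a short direct proof. It uses a central limit theorem for just two values of the eigenfunction, and it treats all radii at once. We also prove the required bound on additive relations between lattice points, rather than quoting it. We then give short proofs of the other four principal theorems of their paper and strengthen two of their bounds.

## 1. Results

### Notation

Let $S$ be the set of positive integers that are sums of two squares. Densities are taken relative to $S$. Identify $\mathbb Z^2$ with $\mathbb Z[i]$, write $e(t)=e^{2\pi it}$, and for $n\in S$ put
$$\mathcal E_n=\{\lambda\in\mathbb Z[i]:|\lambda|^2=n\},\qquad N=N_n=\#\mathcal E_n,\qquad r_n(h)=\frac1N\sum_{\lambda\in\mathcal E_n}e(\lambda\cdot h).$$
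Throughout, $0<s<1/2$ and $T=s\sqrt n$. The *defect* of a real function $f$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ in the disc $B_x(s)$ is
$$Y_{f,s}(x)=\frac1{\pi s^2}\int_{B_x(s)}\operatorname{sgn}f(y)\,dy .$$
Write $\operatorname{Var}(Y_{f,s})$ for its variance when $x$ is uniform on $\mathbb T^2$.

Bourgain's class $\mathcal B_n$ consists of the *flat* eigenfunctions
$$f(x)=N^{-1/2}\sum_{\lambda\in\mathcal E_n}a_\lambda e(\lambda\cdot x),\qquad |a_\lambda|=1,\quad a_{-\lambda}=\overline{a_\lambda}.$$
The *arithmetic random wave* $F_n$ is the centred stationary Gaussian field with covariance $r_n$. Let $V_n(s)$ be the variance of the random variable $Y_{F_n,s}(0)$.

### Previous work

Kurlberg, Wigman and Yesha [KWY] proved the following results. We use the numbering of their 2020 arXiv version.

* **Theorem 1.4**, which we call the main theorem. Along a set of density one, $\operatorname{Var}(Y_{f,s})\to0$ as $n,T\to\infty$, uniformly in $f\in\mathcal B_n$.
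* **Theorem 1.1.** For sufficiently small $\varepsilon>0$ and $\delta<4\varepsilon$, we have $V_n(s)\ll N^{-\delta}$ whenever $T>n^\varepsilon$.
* **Theorem 1.2.** Along a set of density one, $V_n(s)\ll N^{-k}$ for every $k$, whenever $T>n^\varepsilon$.
* **Theorem 1.3.** As $T\to\infty$, $V_n(s)\gg N^{-A(\delta)}T^{-3-\delta}$ for every $\delta>0$. Also $V_n(s)\gg T^{-3}$ if $2\pi T$ is bounded away from the zeros of $J_1$.
* **Theorem 1.5.** There is a sequence of non-flat eigenfunctions whose defect variance stays bounded below.

Their proof of the main theorem quotes the Bombieri–Bourgain bound on additive relations [BB]. It also quotes the de-randomisation theorem of Bourgain [Bo] and Buckley–Wigman [BW], which couples $f$ locally in $C^1$ with a Gaussian field. It then uses a second coupling with Berry's random wave, a stability estimate, and an integral-geometric sandwich to reach larger radii.

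The authors suggest that a more direct proof might exist [KWY, §2.3]. I know of none in the literature. The recent sign-balance theorems of Muirhead and Wigman [MW] concern other ensembles, which are random.

### What is proved here

**Theorem A.** *There is a set $S^*\subset S$ of density one such that, as $n\to\infty$ in $S^*$,*
$$\int_{\mathbb T^2}\operatorname{sgn}f(x)\,\operatorname{sgn}f(x+h)\,dx=\frac2\pi\arcsin r_n(h)+o(1),\tag{1}$$
$$\operatorname{Var}(Y_{f,s})=V_n(s)+o(1),\tag{2}$$
*uniformly in $f\in\mathcal B_n$, $h\in\mathbb T^2$ and $s$. Moreover, there is an absolute constant $C$ such that, for every $R\ge1$,*
$$\limsup_{n\to\infty,\ n\in S^*}\ \sup_{f\in\mathcal B_n,\ s>R/\sqrt n}\operatorname{Var}(Y_{f,s})\le CR^{-3/4}.\tag{3}$$

Letting $R\to\infty$ in (3) gives the main theorem. The simplification comes from the uniformity of (1) in $h$, which removes the need for the couplings, the stability estimate and the sandwich. The complete proof is in §§2–3.

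**Theorem B.**

**(a)** *If $0<\varepsilon<1/2$ and $0<\delta<\varepsilon\log_5(1/\varepsilon)$, then $V_n(s)\ll_{\varepsilon,\delta}N^{-\delta}$ for all $n\in S$ and $T>n^\varepsilon$.*

**(b)** *For all $\varepsilon>0$ and $k\in\mathbb N$, we have $V_n(s)\ll_{\varepsilon,k}N^{-k}$ for $n\in S^*$ and $T>n^\varepsilon$.*

**(c)** *For all $n\in S$ and all $T$ larger than an absolute constant, $V_n(s)\gg N^{-2}T^{-3}$. If $T\to\infty$ with $2\pi T$ bounded away from the zeros of $J_1$, then $V_n(s)\gg T^{-3}$.*

**(d)** *There are $\gamma,c,T_0>0$ and, for infinitely many $n$, a real eigenfunction $f_n$ of eigenvalue $4\pi^2n$, such that $\operatorname{Var}(Y_{f_n,s})\ge c$ whenever $T_0/\sqrt n\le s\le\gamma$.*

These four statements contain Theorems 1.1, 1.2, 1.3 and 1.5 of [KWY], respectively.

* In (a), the exponent exceeds $4\varepsilon$ for all $\varepsilon<1/625$. The proof does not quote the close-pairs theorem of Granville and Wigman [GW].
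* In (b), the proof does not quote the quasi-correlation theorem of [BMW].
* In (c), the loss $T^{-\delta}$ disappears. Schmidt's subspace theorem is replaced by the fact that $\sin\alpha$ and $\cos3\alpha$ have no common zero.
* In (d), a one-line inequality replaces a computer calculation.

### Results used without proof

We quote two classical theorems.

* **Landau [La].** $S(X):=\#(S\cap[1,X])\asymp X/\sqrt{\log 2X}$ for $X\ge1$.
* **Kátai–Környei [KK], Erdős–Hall [EH].** The following holds along a set of density one:

> **(H1)** The uniform probability measure on $\mathcal E_n/\sqrt n$ converges weakly to the uniform measure on the unit circle. In particular, $N\to\infty$.

The other inputs are textbook facts: the method of moments, the Cramér–Wold theorem, Sheppard's formula, the asymptotics of $J_1$, Mertens' estimate, and unique factorisation in $\mathbb Z[i]$. The last gives
$$N_n=4\prod_{p^{e_p}\|n,\ p\equiv1\,(4)}(e_p+1)\le4\tau(n)=n^{o(1)},$$
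where $\tau$ is the divisor function.

## 2. Proof of Theorem A

A *relation* is a tuple of points of $\mathcal E_n$ with sum zero. It is *minimal* if no proper nonempty subsum vanishes. Let $Z_j(n)$ be the number of minimal relations of length $j$, so that $Z_1=0$ and $Z_2=N$.

In this section we prove (1)–(3) along any sequence that satisfies (H1) and

> **(H2)** $Z_j(n)=o(N^{j/2})$ for each $j\ge3$.

In §3 we show that a sequence of density one satisfies both.

### Parity

Write $n=2^vn'$ with $n'$ odd. Each $\lambda\in\mathcal E_n$ equals $(1+i)^v(\mu_1+i\mu_2)$ with $\mu_1+\mu_2$ odd. For $t=(1+i)/(2(1-i)^v)$ we get
$$\lambda\cdot t=\operatorname{Re}(\lambda\bar t)=\tfrac12(\mu_1+\mu_2)\in\tfrac12+\mathbb Z .$$
Hence there are no relations of odd length. Also $f(x+t)=-f(x)$ for every $f$ with frequencies in $\mathcal E_n$, so $Y_{f,s}$ has mean zero.

In particular, the axiom $\mathcal F(\gamma)$ of [KWY] implies (H2). So this section also proves their conditional Theorem 2.6.

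### The Gaussian variance

We begin with the expansion used in [KWY]. Sheppard's formula says that jointly Gaussian standard variables $X,X'$ with correlation $\rho$ satisfy
$$\mathbb E[\operatorname{sgn}X\operatorname{sgn}X']=\frac2\pi\arcsin\rho=\sum_{j\text{ odd}}c_j\rho^j .$$
Here $c_j>0$ and $\sum c_j=1$. Let $y,z$ be independent and uniform in $B_0(s)$, and put $M_j=\mathbb E\,r_n(y-z)^j$. Then
$$V_n(s)=\mathbb E\,\frac2\pi\arcsin r_n(y-z)=\sum_{j\text{ odd}}c_jM_j.\tag{4}$$
Expanding $r_n^j$ gives
$$M_j=N^{-j}\sum_{\lambda_1,\dots,\lambda_j\in\mathcal E_n}\varphi\bigl(s|\lambda_1+\dots+\lambda_j|\bigr),\tag{5}$$
where $\varphi$ is the squared Fourier transform of the uniform probability measure on the unit disc. Thus $0\le\varphi\le1$, and for $t\ge1$,
$$\varphi(t)=\Bigl(\frac{J_1(2\pi t)}{\pi t}\Bigr)^2=\frac{\sin^2(2\pi t-\pi/4)+O(1/t)}{\pi^4t^3}.\tag{6}$$
Since $|r_n|\le1$, we have $M_j\le M_{2k}$ for $j>2k$. So for every $k\ge1$,
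$$V_n(s)\le\max\{M_1,M_3,\dots,M_{2k-1},M_{2k}\}.\tag{7}$$

Let $Q_n(\theta)$ be the largest proportion of $\mathcal E_n$ that lies in an open disc of radius $\theta\sqrt n$. Take $k=1$ in (7), and split $M_2$ according to whether $|\lambda_1+\lambda_2|<\theta\sqrt n$. This gives
$$V_n(s)\ll Q_n(\theta)+(\theta T)^{-3}\qquad(0<\theta\le1).\tag{8}$$

Under (H1), $\limsup_nQ_n(\theta)\ll\theta$ for each fixed $\theta$. Taking $\theta=R^{-3/4}$ shows that (2) implies (3).

Next, since $Y_{f,s}$ has mean zero, $\operatorname{Var}(Y_{f,s})$ is the average of the left side of (1) over $h=y-z$. By (4), (1) therefore implies (2). It remains to prove (1).

### The arcsine law

The following moment computation is standard. Its use for toral eigenfunctions goes back to Bourgain [Bo].

**Lemma 1.** *Assume (H2) and $N\to\infty$. Let $g_n(x)=\sum_{\lambda\in\mathcal E_n}b_\lambda e(\lambda\cdot x)$ be real, with $\max|b_\lambda|\ll N^{-1/2}$ and $\sum|b_\lambda|^2\to\sigma^2$. Then, for $x$ uniform on $\mathbb T^2$, $g_n(x)$ converges in law to $\mathcal N(0,\sigma^2)$.*

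*Proof.* The moment $\int g_n^k$ is the sum of $b_{\lambda_1}\cdots b_{\lambda_k}=O(N^{-k/2})$ over all relations of length $k$. Every relation splits into minimal ones. By (H2), only $o(N^{k/2})$ relations have such a splitting with a part of length at least $3$. So, with error $o(1)$, we may sum over the relations that split into pairs $(\lambda,-\lambda)$.

If $k$ is odd, there are none. If $k$ is even, each of the $(k-1)!!$ pairings of the indices contributes $(\sum|b_\lambda|^2)^{k/2}$, and only $O(N^{k/2-1})$ tuples fit two different pairings. Hence all moments converge to those of $\mathcal N(0,\sigma^2)$. ∎

Suppose that (1) fails. Then its error is bounded away from zero along some sequence $(n,f_n,h_n)$. Passing to a subsequence, we may assume $r_n(h_n)\to\rho\in[-1,1]$.

For fixed $u,v\in\mathbb R$, the function $uf_n(x)+vf_n(x+h_n)$ has coefficients $b_\lambda=N^{-1/2}a_\lambda\bigl(u+ve(\lambda\cdot h_n)\bigr)$. They satisfy
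$$\sum_\lambda|b_\lambda|^2=u^2+v^2+2uv\,r_n(h_n)\longrightarrow u^2+v^2+2uv\rho .$$
By Lemma 1 and Cramér–Wold, $(f_n(x),f_n(x+h_n))$ converges in law to a jointly Gaussian standard pair $(X,X')$ with correlation $\rho$.

The product of the signs of the two coordinates is bounded, and it is continuous off the axes. The axes have probability zero under the limit law, even if $\rho=\pm1$. By Sheppard's formula, the left side of (1) therefore tends to $\frac2\pi\arcsin\rho$. So does $\frac2\pi\arcsin r_n(h_n)$, which is a contradiction. This proves (1). ∎

## 3. Almost all circles have few minimal relations

**Proposition 2.** *There is a set $S^*$ of density one along which (H1), (H2) and the following all hold:*

> **(H3)** *For each $j$ and $\varepsilon>0$, and all large $n$, every nonzero sum of at most $j$ points of $\mathcal E_n$ has modulus at least $n^{1/2-\varepsilon}$.*

Property (H3) comes from the same argument as (H2), and is needed only for Theorem B(b).

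Both statements are known: (H2) by [BB, Bo], and (H3) by [BMW], with a sharper form in [Sa]. The idea of removing the largest prime factor is from [BB] and [Sa]. Here we reduce both statements to the convergence of one series. This requires no information on Gaussian primes in narrow sectors.

*Proof.* Fix an integer $l\ge3$ and put $\eta=1/l$. Implied constants may depend on $l$. Let $P(m)$ be the largest prime factor of $m$, with $P(1)=1$. For $m\in S$, let $\Sigma_m$ be the set of sums of at most $l$ points of $\mathcal E_m$, including the empty sum. Then $\#\Sigma_m\le(N_m+1)^l\ll\tau(m)^l$.

Let $d\in S$ with $d>1$, and write $d=mp$ with $p=P(d)$. Call $d$ *good* if $p\equiv1\pmod4$, $p\nmid m$, and
$$|\varpi A+\bar\varpi B|\ge p^{1/2-\eta}\max(|A|,|B|)\qquad\text{for all }\varpi\in\mathcal E_p,\ A,B\in\Sigma_m.\tag{9}$$
Otherwise call $d$ *bad*.

Starting from $n\in S$, remove the largest prime factor for as long as the current number is good. The process stops at a number $n_0$ that is either $1$ or bad.

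**Step 1: reduction to $n_0$.** Let $d=mp$ be good and fix $\varpi\in\mathcal E_p$. Then $\mathcal E_d$ is the disjoint union of $\varpi\mathcal E_m$ and $\bar\varpi\mathcal E_m$. Grouping terms accordingly writes any sum of at most $l$ points of $\mathcal E_d$ as $\varpi A+\bar\varpi B$, with $A,B\in\Sigma_m$.

By (9), this sum vanishes only if $A=B=0$. So a minimal relation of length $j\le l$ lies entirely in one of the two halves, and $Z_j(d)/N_d=Z_j(m)/N_m$. Also by (9), the least nonzero modulus in $\Sigma_d$ is at least $p^{1/2-\eta}$ times that in $\Sigma_m$.

Iterate down to $n_0$. Since $N_{n_0}\le4n_0$ and nonzero Gaussian integers have modulus at least $1$, we obtain
$$Z_j(n)\le(4n_0)^lN\quad(j\le l),\qquad\min_{0\ne A\in\Sigma_n}|A|\ge(n/n_0)^{1/2-\eta}.\tag{10}$$

**Step 2: bad numbers are sparse.** We claim that
$$\sum_{d\text{ bad}}\frac{\log d}{d}<\infty.\tag{11}$$
Fix $m\ge1$ and put $q=P(m)$. If $p\ge q$ is prime and $mp$ is bad, then one of the following holds: $mp=2$; or $p=q$; or $p\equiv1\pmod 4$ and (9) fails. Here we use that primes $p\equiv3\pmod4$ divide elements of $S$ to even powers.

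Suppose that (9) fails for a given pair $(A,B)$. By symmetry, take $|A|\ge|B|$. Then $A\ne0$ and
$$|\varpi/\bar\varpi+B/A|<p^{-\eta}.$$
For $X\le p<2X$, this confines $\varpi$ to two sectors of radius $\sqrt{2X}$ and angle $O(X^{-\eta})$. These contain $O(X^{1-\eta}+X^{1/2})=O(X^{1-\eta})$ lattice points.

Sum over $X=q,2q,4q,\dots$ and over the $O(\tau(m)^{2l})$ pairs $(A,B)$. Including the cases $mp=2$ and $p=q$, we get
$$\sum_{p\ge q,\ mp\text{ bad}}\frac{\log p}p\ll\tau(m)^{2l}q^{-\eta/2}.$$
The number $mp$ has at most $\tau(m)$ prime factors, counted with multiplicity, so $\log(mp)\le\tau(m)\log p$. Hence the series in (11) is
$$\ll\sum_{m\ge1}\frac{\tau(m)^{2l+1}}{m\,P(m)^{\eta/2}}\ll1+\sum_{q\text{ prime}}\frac1{q^{1+\eta/2}}\prod_{p\le q}\Bigl(1+O\Bigl(\frac1p\Bigr)\Bigr).$$
In the last step we wrote $m=qm'$ and used $\tau(m)\le2\tau(m')$. By Mertens' estimate, the product is $\ll(\log q)^{O(1)}$. This proves (11).

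**Step 3: $n_0$ is usually small.** We always have $n/n_0\in S$. Landau's theorem gives $S(X/d)\ll S(X)(\log d)/d$ for $2\le d\le X$. Hence
$$\frac{\#\{n\in S:\ n\le X,\ n_0>y\}}{S(X)}\ll\sum_{d\text{ bad},\ d>y}\frac{\log d}d .$$
By (11), the right side tends to $0$ as $y\to\infty$. Since $N\to\infty$ along a set of density one, it follows that $S_l=\{n\in S:n_0\le\log N\}$ has density one. For $n\in S_l$, (10) gives
$$Z_j(n)\le N(4\log N)^l\quad(j\le l),\qquad\min_{0\ne A\in\Sigma_n}|A|\ge\frac{n^{1/2-1/l}}{\log N}.$$

By the usual diagonal argument, there is a set $S^*$ of density one that satisfies (H1) and has $S^*\setminus S_l$ finite for every $l$. The last display gives (H2) and (H3) along $S^*$. ∎

This completes the proof of Theorem A, and hence of the main theorem.

## 4. Proof of Theorem B

### (a) The upper bound for all energies

We bound $Q_n$ by Hamming's sphere-packing argument. Xie and Zhang [XZ] use a related packing by rotations to count points of $\mathcal E_n$ in residue classes.

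**Lemma 3.** *If $0<\alpha<\eta<1$, then $Q_n(n^{-\eta})\ll_{\alpha,\eta}N^{-\alpha\log_5(1/\alpha)}$ for all $n\in S$.*

*Proof.* We first find many small divisors of $n$. For each $p^{e_p}\|n$ with $p\equiv1\pmod4$ and $e_p\ge1$, let $h_p\ge1$ be the largest integer with $2^{h_p}-1\le\lceil e_p/2\rceil$. Then $e_p+1\le2^{h_p+2}-3\le5^{h_p}$. Hence $L:=\sum h_p\ge\log_5(N/4)$.

Consider the $L$ numbers $p^{2^i}$ with $0\le i<h_p$. Their product divides $n$, and different subsets have different products. Put $k=\lfloor\alpha L\rfloor$. The logarithm of the product of a random $k$-element subset has mean at most $\alpha\log n$. Let $D$ be the set of these products that are at most $n^\eta$. By Markov's inequality,
$$\#D\ge\Bigl(1-\frac\alpha\eta\Bigr)\binom Lk\gg\alpha^{-k}\gg N^{\alpha\log_5(1/\alpha)}.$$

For each $\lambda\in\mathcal E_n$ and each $p$ as above, fix a Gaussian prime $\varpi_p$ of norm $p$ that divides $\lambda$ at least $\lceil e_p/2\rceil$ times. For $d=\prod p^{v_p}\in D$, the number $w=\prod\varpi_p^{v_p}$ divides $\lambda$ and has norm $d$. Define
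$$\Phi(\lambda,d)=\lambda\bar w/w\in\mathcal E_n .$$
For fixed $\lambda$, this is injective in $d$, by unique factorisation.

Suppose that $\Phi(\lambda,d)=\Phi(\lambda',d')$ with $\lambda\ne\lambda'$, and let $w,w'$ be the corresponding divisors. Then
$$0\ne|\lambda-\lambda'|=\sqrt n\,\Bigl|\frac w{\bar w}-\frac{w'}{\bar w'}\Bigr|=\frac{2\sqrt n\,|\operatorname{Im}(w\bar w')|}{\sqrt{dd'}}.$$
Since $\operatorname{Im}(w\bar w')$ is an integer, $|\lambda-\lambda'|\ge2n^{1/2-\eta}$.

So if $\mathcal C\subset\mathcal E_n$ lies in an open disc of radius $n^{1/2-\eta}$, then $\Phi$ is injective on $\mathcal C\times D$. Hence $\#\mathcal C\le N/\#D$. ∎

Choose $\alpha<\eta<\varepsilon$ with $\alpha\log_5(1/\alpha)\ge\delta$, and take $\theta=n^{-\eta}$ in (8). Since $N=n^{o(1)}$,
$$V_n(s)\ll N^{-\delta}+n^{-3(\varepsilon-\eta)}\ll N^{-\delta}.\qquad∎$$

### (b) The upper bound for almost all energies

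Since $V_n(s)\le1$, we may assume that $n\in S^*$ is large. Let $j\le2k$. By (H3), applied with $\varepsilon/2$, the tuples with nonzero sum contribute $O(n^{-3\varepsilon/2})$ to (5).

There are no relations of odd length. Splitting into minimal relations and using (H2), there are $O(N^k)$ relations of length $2k$. So (7) gives
$$V_n(s)\ll N^{-k}+n^{-3\varepsilon/2}\ll N^{-k}.\qquad∎$$

### (c) The lower bound

All terms in (4) and (5) are nonnegative. Keep only $M_1$ and the $N$ triples $(\lambda,\lambda,\lambda)$ in $M_3$. Put $\alpha=2\pi T-\pi/4$, so that $6\pi T-\pi/4=3\alpha+\pi/2$. By (6),
$$V_n(s)\ge c_1\varphi(T)+\frac{c_3}{N^2}\varphi(3T)\gg\frac{\sin^2\alpha+\cos^23\alpha-O(1/T)}{N^2T^3}.$$
The function $\sin^2\alpha+\cos^23\alpha$ is continuous, periodic and never zero, so it has a positive minimum. This proves the first claim.

For large integers $k$, $J_1$ has a zero at $k\pi+\pi/4+o(1)$. If $2\pi T$ stays away from these zeros, then $|\sin\alpha|\gg1$ for large $T$. Hence $V_n(s)\ge c_1\varphi(T)\gg T^{-3}$. ∎

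### (d) Eigenfunctions with large defect

We use the example of [KWY]. The Pell equation $b^2-3a^2=1$ has infinitely many positive solutions. For each of them, put $n=a^2+b^2=(2a)^2+1$ and
$$f_n(x)=2\cos(2\pi ax_1)\cos(2\pi bx_2)+\cos(4\pi ax_1+2\pi x_2).$$
All frequencies of $f_n$ lie in $\mathcal E_n$. With $G(u,v)=2\cos u\cos v+\cos2u$, we have
$$f_n(x)\le G(2\pi ax_1,2\pi bx_2)+2\pi|x_2|.\tag{12}$$

We claim that $\operatorname{sgn}G$ has negative mean. Let $\psi(w)$ be the mean over $v$ of $\operatorname{sgn}(\cos v+w)$. The function $\psi$ is odd and nondecreasing, and it is strictly increasing on $[-1,1]$.

The mean of $\operatorname{sgn}G(u,v)$ over $v$ is $\psi\bigl(\cos2u/(2|\cos u|)\bigr)$, which is even and $\pi$-periodic in $u$. Pairing $u$ with $\pi/2-u$, we find that the mean of $\operatorname{sgn}G$ is
$$\frac2\pi\int_0^{\pi/4}\Bigl[\psi\Bigl(\frac{\cos2u}{2\cos u}\Bigr)-\psi\Bigl(\frac{\cos2u}{2\sin u}\Bigr)\Bigr]du .$$
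This is negative, because for $0<u<\pi/4$,
$$0<\frac{\cos2u}{2\cos u}<\min\Bigl(1,\frac{\cos2u}{2\sin u}\Bigr).$$

The zero set of $G$ has measure zero. By dominated convergence, there is $\gamma\in(0,1/4)$ such that $\operatorname{sgn}(G+4\pi\gamma)$ has negative mean, say $-2\beta$.

Let $|x_2|\le\gamma$, $s\le\gamma$ and $T\ge1$. On $B_x(s)$, the last term of (12) is at most $4\pi\gamma$. Since $a,b\asymp\sqrt n$, all but a proportion $O(1/T)$ of this disc is tiled by period rectangles of size $a^{-1}\times b^{-1}$. Hence
$$Y_{f_n,s}(x)\le-2\beta+O(1/T)\le-\beta$$
once $T\ge T_0$. The strip $|x_2|\le\gamma$ has area $2\gamma$, and $Y_{f_n,s}$ has mean zero. Therefore $\operatorname{Var}(Y_{f_n,s})\ge2\gamma\beta^2$. ∎
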